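# A short, unconditional proof that Hahn–Banach fails over the Colombeau generalized numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $2^{\aleph_0}<2^{\aleph_1}$, Vernaeve proved that some continuous linear functional on an ideal of the ring of Colombeau generalized numbers has no linear extension to the ring. We define such a functional by a finite sum and rule out an extension by one diagonal argument. The proof uses only the definitions and needs no set-theoretic hypothesis. We deduce that the extension property fails in every topological module in which it is not vacuous.

## 1. Previous results and what is new

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $R=\widetilde{\mathbb K}$ be the ring of Colombeau generalized numbers with its sharp topology. A *functional* is an $R$-linear map with values in $R$. A topological $R$-module has the *Hahn–Banach extension property* if every continuous functional on a submodule extends to a continuous functional on the whole module.

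Vernaeve's study of the ideals of $R$ culminates in the following theorem. It answered a question raised, for example, in [M].

> **Theorem** (Vernaeve [V, Theorem 10.1]). Assume $2^{\aleph_0}<2^{\aleph_1}$. There are a proper ideal $I$ of $R$ and a continuous $R$-linear map $\varphi:I\to R$ that has no $R$-linear extension $R\to R$.

His proof takes a prime ideal of a direct factor of $R$ and constructs $\aleph_1$ orthogonal idempotents in it by transfinite recursion. The recursion step is [V, Lemma 8.3], which rests on his results about level sets and annihilators and on the theory of pure ideals in Gelfand rings. A second transfinite recursion produces $2^{\aleph_1}$ continuous functionals, of which at most $2^{\aleph_0}$ can extend. The argument does not identify one that fails to extend.

I know of no other proof, and Kebiche and Giordano [KG, §1] still quoted the result as conditional in 2024. My numbering and comparisons refer to the arXiv text of [V]. I have not seen the journal version, which may differ.

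Extension theorems are known under additional restrictions:

- for maps linear over suitable subfields of $R$ (Mayerhofer [M]);
- for closed edged submodules of Hilbert modules (Garetto and Vernaeve [GV]);
- for functionals given by nets on internal submodules (Kebiche and Giordano [KG]).

**What is new.** Theorem 1 gives Vernaeve's full conclusion, for both fields, with an explicit $I$ and $\varphi$ and without the hypothesis $2^{\aleph_0}<2^{\aleph_1}$. Its proof uses no ideal theory, ordinals, cardinal arithmetic or axiom of choice, and it relies on no cited result. Theorem 2 extends Vernaeve's consequence for modules containing $R$ to the largest possible class of modules.

**Sources of the ideas.** The diagonal argument is the classical one showing that an infinite sequence of disjoint nonzero elements of $\mathcal P(\mathbb N)/\mathrm{fin}$ has no supremum. Vernaeve uses similar diagonal sets to study annihilators [V, Lemma 8.3 and Theorem 8.4]. The principle that a missing supremum obstructs the extension of linear maps is familiar from Banach spaces [N] and Boolean rings [BL]. The contribution here is to apply these ideas directly to the extension problem over $R$.

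## 2. Definitions

A net $(x_\varepsilon)_{\varepsilon\in(0,1)}$ in $\mathbb K$ is *moderate* if, for some $a\in\mathbb R$, we have $|x_\varepsilon|\le\varepsilon^a$ for all sufficiently small $\varepsilon$. It is *negligible* if this holds for every $a\in\mathbb R$. The ring $R$ consists of the moderate nets modulo the negligible nets, with pointwise operations. The sharp topology is given by the metric $\|x-y\|$, where
$$
\|x\|=\exp\bigl(-\sup\{a\in\mathbb R:\ |x_\varepsilon|\le\varepsilon^a\text{ for all sufficiently small }\varepsilon\}\bigr).
$$

For $A\subseteq(0,1)$, let $e_A\in R$ be the class of the indicator function of $A$. Three facts are immediate from the definitions.

- **(a)** $e_Ae_B=e_{A\cap B}$, and $e_A\ne0$ exactly when $A$ accumulates at $0$.
- **(b)** $\|e_Ax\|\le\|x\|$.
- **(c)** If $e_Ax=0$, then every representative of $x$ satisfies $x_\varepsilon\to0$ as $\varepsilon\to0$ in $A$.

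## 3. The main theorem

Fix pairwise disjoint sets $S_1,S_2,\ldots\subseteq(0,1)$, each accumulating at $0$. For example, take $S_n=\{p_n^{-k}:k\ge1\}$, where $p_n$ is the $n$-th prime. Write $e_n=e_{S_n}$.

**Theorem 1.** *Put*
$$
I=\{x\in R:\ e_nx=0\text{ for all but finitely many }n\},\qquad
\varphi(x)=\sum_{n\ge1}e_nx\quad(x\in I).
$$
*Then $I$ is a proper ideal, and $\varphi:I\to R$ is a continuous $R$-linear map with no $R$-linear extension $R\to R$.*

**Proof.** Clearly $I$ is an ideal, and $1\notin I$ by (a). The sum is finite for each $x\in I$, so $\varphi$ is well defined and $R$-linear. For each $x\in I$ we have $\varphi(x)=e_{S_1\cup\dots\cup S_N}\,x$ for some $N$. Hence $\|\varphi(x)\|\le\|x\|$ by (b), and $\varphi$ is continuous.

Suppose that $\psi:R\to R$ is an $R$-linear extension, and let $(c_\varepsilon)$ represent $c=\psi(1)$. Then $\varphi(x)=cx$ for all $x\in I$. Since $e_n\in I$ and $\varphi(e_n)=e_n$, we get $e_n(c-1)=0$. By (c), we can therefore pick, for each $n$, a point
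$$
t_n\in S_n\qquad\text{with}\qquad t_n<1/n\quad\text{and}\quad|c_{t_n}|>1/2 .
$$
The set $T=\{t_1,t_2,\ldots\}$ meets each $S_n$ in just one point, so $e_ne_T=0$ for every $n$ by (a). Thus $e_T\in I$ and $ce_T=\varphi(e_T)=0$. Now (c) gives $c_{t_n}\to0$, a contradiction. $\blacksquare$

With $S_n=\{p_n^{-k}:k\ge1\}$, one can take $t_n$ to be the largest admissible point. So the proof does not need even countable choice.

## 4. The consequence for modules

Vernaeve concludes from his theorem that the extension property fails in every module containing $R$ as a topological submodule. Because the sets $S_n$ in Theorem 1 can be chosen freely, we get more.

**Theorem 2.** *Let $G$ be a topological $R$-module. Suppose that some submodule $M\subseteq G$ carries a nonzero continuous functional $f$. Then some continuous functional on a submodule of $G$ has no $R$-linear extension to $G$, continuous or not.*

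*Consequently, a topological $R$-module has the Hahn–Banach extension property if and only if every continuous functional on each of its submodules is zero.*

**Proof.** Take $w\in M$ with $b=f(w)\ne0$, and let $(b_\varepsilon)$ represent $b$. This net is not negligible, so for some $a\in\mathbb R$ the set
$$
A=\{\varepsilon\in(0,1):|b_\varepsilon|>\varepsilon^a\}
$$
accumulates at $0$. The net equal to $1/b_\varepsilon$ on $A$ and to $0$ elsewhere is moderate. Let $d$ be its class and put $u=dw$. Then $f(u)=e_A$.

Take a strictly decreasing sequence in $A$ tending to $0$, and split its terms into infinitely many disjoint infinite sets $S_1,S_2,\ldots$. Let $I$ and $\varphi$ be given by Theorem 1 for these sets. Since $e_ne_A=e_n$, we have $\varphi(e_Ax)=\varphi(x)$ for $x\in I$.

The functional $\varphi\circ f$ is continuous on the submodule $f^{-1}(I)$. Suppose that $\Psi:G\to R$ is an $R$-linear extension of it. For $x\in I$ we have $f(xu)=e_Ax\in I$, and therefore
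$$
\Psi(xu)=\varphi(e_Ax)=\varphi(x).
$$
So $x\mapsto\Psi(xu)$ is an $R$-linear extension of $\varphi$ to $R$, contrary to Theorem 1.

The last assertion follows because a zero functional always extends. $\blacksquare$

In particular, the extension property fails unconditionally in the following modules.

1. **Every module containing $R$ as a topological submodule.** Take $f$ to be the identity on that copy of $R$. This is Vernaeve's class. It includes the Colombeau space $\mathcal G_E$ of every nonzero Banach space $E$, since $x\mapsto xv$ embeds $R$ isometrically in $\mathcal G_E$ for any unit vector $v\in E$.

2. **Every nonzero module topologized by an $\widetilde{\mathbb R}$-valued norm $p$ in the sense of [GV].** Such a norm satisfies $p(\lambda w)=|\lambda|p(w)\ge 0$, vanishes only at $0$, and defines the topology through $\|p(\cdot)\|$. Fix $w\ne0$ and put $f(\lambda w)=\lambda p(w)$ on $Rw$. The identity $|\lambda p(w)|=p(\lambda w)$ shows that $f$ is well defined and continuous, and $f(w)\ne0$. This class includes all nonzero Hilbert $\widetilde{\mathbb C}$-modules.
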